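\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\title[The Bleecker--Wilson formula]{The Bleecker--Wilson formula for projective hypersurfaces with arbitrary inflection points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Lk}{\operatorname{Lk}}
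\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{abstract}
Let $f$ be an immersion of a closed manifold of even dimension $n$ into the real projective $(n+1)$-space, and $h$ its Hessian. For each connected component $X$ of $\{h\le 0\}$, we express the Euler number of $X\cap\{h<0\}$ by the tangent hyperplane sections at the inflection points in $X$. The formula holds for every real analytic immersion, with no condition on the inflection points, and for generic $C^\infty$-immersions. It extends formulas of Bleecker--Wilson, Saji--Umehara--Yamada and Kazarian--Uribe-Vargas, and it rests on a duality between the singular points of a front and those of its dual. We also show that, for $n\ge4$, no formula in terms of singularity types exists for the individual components of $\{h<0\}$.
\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge2$ be an even integer, and $M$ a compact $n$-manifold without boundary, not necessarily orientable. We write $P$ for the projective space $P(\R^{n+2})$ and $P^*$ for the space of its hyperplanes. Consider maps $f=[F]:M\to P$ and $g=[G]:M\to P^*$, where $F$ and $G$ are local lifts to the unit sphere of $\R^{n+2}$. They are called {\it dual\/} to each other if
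\[
 F\cdot G=0,\qquad dF\cdot G=0 .
\]
A wave front and its dual front form such a pair. If $f$ is an immersion, then $g(p)$ is its tangent hyperplane at $p$. The {\it Hessian\/} is the local function
\[
 h:=\det(h_{ij}),\qquad h_{ij}:=G\cdot F_{x^ix^j}=-G_{x^i}\cdot F_{x^j}.
\]
Since $n$ is even, its sign is independent of the lifts and of the coordinates. We set $M_-:=\{h<0\}$ and $I:=\{h=0\}$. The points of $I$ are the {\it inflection points\/} of an immersion $f$. We call a connected component $X$ of $\{h\le0\}$ a {\it block}, and set $X_-:=X\cap M_-$.

We denote by $\chi_c$ the Euler number with compact supports. It agrees with the ordinary Euler number $\chi$ for compact sets and for even-dimensional manifolds. For a constructible function $\alpha$, we write
\[
 \int_Y\alpha\,d\chi:=\sum_m m\,\chi_c\bigl(Y\cap\alpha^{-1}(m)\bigr).
\]

Saji, Umehara and Yamada \cite[Theorem C]{SUY2} proved that
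\begin{equation}\label{eq:old}
 2\chi(M_-)=i^+-i^-
\end{equation}
for an immersed orientable surface with only $A_2$- and $A_3$-inflection points. Here $i^\pm$ are the numbers of positive and negative $A_3$-inflection points. The affine case is due to Bleecker and Wilson \cite{BW}. Kazarian and Uribe-Vargas \cite{KU} showed that, on a generic surface, \eqref{eq:old} holds for each component of $M_-$. In \cite{SUY3}, it was extended to all even dimensions, for the whole of $M_-$, provided that all inflection points are of type $A_k$. This proviso is not generic when $n\ge4$, because points where $(h_{ij})$ has corank two are then stable. We shall remove it, and obtain the formula for each block at the same time.

We begin with an index formula. Given a Whitney stratification of $M$, a continuous vector field is called {\it stratified\/} if it is tangent to the strata. A stratified field $r$ is {\it radial at $p$\/} if $r(p)=0$ and $r(|x|^2)>0$ on a punctured neighborhood of $p$, for some chart $x$ centered at $p$. In Section~\ref{sec:prelim}, we prove the following.

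\begin{introtheorem}\label{thm:A}
Suppose that $M$ is oriented. Let $E$ be an oriented vector bundle of rank $n$ on $M$, and $\varphi:TM\to E$ a continuous homomorphism. Suppose that $M$ has a Whitney stratification by finitely many connected strata $S$, such that $\varphi$ is injective on each $T_pS$. Then
\[
 \delta(p):=\ind_p\varphi(r)\qquad(r\text{ radial at }p)
\]
is well defined and constant on each stratum, and the Euler number of $E$ equals $\int_M\delta\,d\chi$.
\end{introtheorem}

The Morin homomorphisms of \cite{SUY3} satisfy this hypothesis, but the corank is not restricted here.

For a dual pair $(f,g)$, let $\E_p\subset\R^{n+2}$ be the orthogonal complement of $F(p)$ and $G(p)$, and $\Pi_p$ the orthogonal projection onto it. Suppose that $TM\oplus\E$ is oriented. (This is automatic for an immersion $f$, and can always be arranged on a double cover.) We denote by $\deg_pf$ and $\deg_pg$ the local degrees of the germs
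\[
 \Pi_p\circ F,\ \Pi_p\circ G:(M,p)\longrightarrow(\E_p,0).
\]
In Section~\ref{sec:dual}, we prove the following duality.

\begin{introtheorem}\label{thm:B}
Let $f$ and $g$ be mutually dual real analytic maps with finite fibers, and let $TM\oplus\E$ be oriented. Then the local degrees are defined and constructible, and each block $X$ satisfies
\[
 \int_X\deg_pf\,d\chi=\int_X\deg_pg\,d\chi .
\]
\end{introtheorem}

Now let $f$ be an immersion, and let $u_p$ be the germ at $p$ of the function $G(p)\cdot F$. Its zero set is the tangent hyperplane section. The {\it type\/} of $p$ is the contact class of $u_p$, that is, its class up to coordinate changes and multiplication by non-vanishing functions. Let $L_p$ be the intersection of $\{u_p=0\}$ with a small sphere around $p$, and set
\[
 \iota(p):=1-\tfrac12\chi(L_p).
\]
This is a projective invariant. It equals $\sgn h(p)$ when $p\notin I$, and it equals the index of $\nabla u_p$ when $p$ is an isolated critical point of an analytic $u_p$. Our main result, also proved in Section~\ref{sec:dual}, is the following.

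\begin{introtheorem}\label{thm:C}
Let $f:M\to P$ be an arbitrary real analytic immersion, or a generic $C^\infty$-immersion. Then each block $X$ satisfies $\int_X\iota\,d\chi=\chi(X)$. Equivalently,
\begin{equation}\label{eq:main}
 2\chi(X_-)=\int_{X\cap I}(\iota-1)\,d\chi .
\end{equation}
\end{introtheorem}

In the analytic case, $g$ need not have finite fibers, so a hyperplane may touch $f$ along a set of positive dimension. The generic immersions (Definition~\ref{def:generic}) form an open dense set. It contains the {\it versal\/} immersions, for which the affine functions span the local algebra of every $u_p$. In particular, it contains those with only $A_k$-inflection points in the sense of \cite{SUY2}. Such a point has type $\pm x_1^k+Q(x_2,\dots,x_n)$, with $Q$ a nondegenerate quadratic form. Thus $\iota=0$ for even $k$, and $\iota=\pm1$ for odd $k$. For odd $k$, let $A_k^\pm$ be the set of $A_k$-inflection points with $\iota=\pm1$.

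\begin{introcorollary}\label{cor:D}
Suppose that $f$ has only $A_k$-inflection points, or that $n=4$ and $f$ is versal. Then each block $X$ satisfies
\[
 2\chi(X_-)=\sum_{j=1}^{n/2}\Bigl(\chi(X\cap A^+_{2j+1})-\chi(X\cap A^-_{2j+1})\Bigr).
\]
\end{introcorollary}

In the first case, the sets $X_-$ are exactly the components of $M_-$. For $n=2$, the points of $A_3^+$ are the elliptic cusps of the Gauss map, so we recover \eqref{eq:old} and its refinement in \cite{KU}. The second case covers an open dense set of immersions, although they may have $D_4$- and $D_5$-points.

Since $\R^{n+1}$, $S^{n+1}$ and the hyperbolic space map to $P$ by local diffeomorphisms preserving geodesics, these formulas hold in those spaces too.

In general, several components of $M_-$ meet at points of higher corank and form one block. It is natural to ask for a formula for each of them. We answer this in Section~\ref{sec:comp}.

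\begin{introtheorem}\label{thm:E}
Let $\Omega$ denote a connected component of $M_-$.
\begin{enumerate}
\item For every real analytic immersion, $4\chi(\Omega)=-\int_{\partial\Omega}b_\Omega\,d\chi$, where $b_\Omega(p)$ is the projective invariant \eqref{eq:b} of the germ of $(f,\Omega)$ at $p$.
\item If $n\ge4$, there is no function $c$ of the type of a point such that $\chi(\Omega)=\int_{\partial\Omega}c\,d\chi$ holds for all $\Omega$ on all generic embedded spheres in $\R^{n+1}$. This remains so if $c$ may depend on the signature of $(h_{ij})$ on $\Omega$.
\end{enumerate}
\end{introtheorem}

\medskip
The proof of Theorem~\ref{thm:A} uses the radial vector fields of Schwartz \cite{Schw}, and Lemma~\ref{lem:local} is modeled on the proportionality theorem of Brasselet and Schwartz \cite{BS}. Applying $\varphi$ to a vector field adapted to its singular set is the method of \cite{SUY3}. Integration over all hyperplanes with respect to $\chi$ goes back to Viro \cite{V}; see also \cite{Scha,MT}. Dutertre and Fukui \cite{DF} used Viro's calculus to obtain global formulas for stable maps, which apply to Gauss maps in affine space. For surfaces, Gauss--Bonnet type formulas are known for fronts with peaks \cite{SUY1} and with $D_4^-$-points \cite{Sa}.

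\section{Preliminaries and a proof of Theorem~\ref{thm:A}}\label{sec:prelim}
We fix a stratification as in Theorem~\ref{thm:A}. For Whitney's conditions (a), (b) and Thom's first isotopy lemma, see \cite{GWPL}. Let $T_x$ be the tangent space at $x$ of the stratum through $x$. Condition (a) says that $x\mapsto T_x$ is lower semicontinuous.

By Michael's theorem \cite{Mi}, a lower semicontinuous family of non-empty closed convex subsets of $\R^n$ over a metric space has a continuous selection, whose value at one point may be prescribed. With a partition of unity, this gives:
\begin{itemize}
\item[$(*)$] Let $\rho_1,\dots,\rho_m$ be smooth functions on an open set $U$. If each $T_x$ $(x\in U)$ contains a vector on which all $d\rho_i$ are positive, then some stratified field $v$ on $U$ satisfies $v\rho_i>0$ for all $i$.
\end{itemize}
After multiplication by a positive function, $v$ tends to zero at the boundary of $U$.

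Let $x$ be a chart centered at $p$. By (b), the orthogonal projection of the position vector $x$ to $T_x$ is $x+o(|x|)$. So, by $(*)$, for any two charts there is a field which is radial at $p$ for both. The fields radial for one chart form a convex set, and for each of them $\varphi(r)$ has an isolated zero at $p$. Hence $\delta(p)$ is well defined.

\begin{lemma}\label{lem:local}
Let $S$ be a stratum of dimension $d$, and let $(s,y)\in\R^d\times\R^{n-d}$ be coordinates centered at $p\in S$ with $S=\{y=0\}$. Let $U=\{|s|<\varepsilon,\,|y|<\varepsilon\}$ be sufficiently small.
\begin{enumerate}
\item The map $(s,|y|)$ is a submersion on each stratum of $U\setminus S$.
\item There are stratified fields $e_1,\dots,e_d,w$ on $U$ with
\[
 e_is_j=\delta_{ij},\qquad e_i(|y|^2)=0,\qquad ws_j=0,
\]
such that $w=0$ on $S$ and $w(|y|^2)>0$ off $S$.
\item The function $\delta$ is constant on $S\cap U$. If $a:(\R^d,0)\to(\R^d,0)$ is continuous and has an isolated zero, then
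\[
 \ind_p\varphi\Bigl(\sum a_i(s)e_i+w\Bigr)=\delta(p)\deg a .
\]
\end{enumerate}
For $d=0$, we read $\deg a=1$.
\end{lemma}
\begin{proof}
Let $x=(s,y)\notin S$ tend to a point of $S$. By (a) and (b), the vectors $\partial/\partial s_i$ and $(0,y/|y|)$ differ by $o(1)$ from their projections to $T_x$. This proves (1). It also shows that the affine spaces
\[
 \{v\in T_x\,;\,ds_j(v)=\delta_{ij}\ (1\le j\le d),\ d|y|^2(v)=0\}
\]
are lower semicontinuous in $x\in U$, including at the points of $S$. A selection gives $e_i$. In the same way, we select $w$ on $U\setminus S$ with $ws_j=0$ and $w|y|=1$. We then rescale it so that it tends to zero along $S$. This proves (2).

Off $S$, the vectors $e_1,\dots,e_d,w\in T_x$ are linearly independent, and so are their images under $\varphi$. Complete $\varphi(e_1),\dots,\varphi(e_d)$ to a frame of $E|_U$, and write $\varphi(w)=(b,c)\in\R^d\times\R^{n-d}$ in this frame. Then $b=c=0$ on $S$, and $c\ne0$ off $S$. The homotopy
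\[
 \bigl(a(s)+t\,b(s,y),\ c(ts,y)\bigr)\qquad(0\le t\le1)
\]
vanishes near $p$ only at $p$. So the index in (3) equals $m\deg a$. Here $m$ is the degree of $c(0,\cdot)$, multiplied by a sign depending only on the orientations of the chart and the frame.

The degree of $c(s_0,\cdot)$ is independent of $s_0$, so the same $m$ works at each point $(s_0,0)$. For $a(s)=s-s_0$, the field $\sum a_ie_i+w$ is radial at $(s_0,0)$. Hence $\delta(s_0,0)=m$.
\end{proof}

A point $x$ is called {\it critical\/} for a smooth function $\psi$ if $d\psi$ vanishes on $T_x$. By (a), the critical set is closed. We use the following Morse formula. It is \cite[Proposition 5.4.20]{KS} for the constant sheaf on $Y$, whose microsupport lies in the union of the conormal bundles of the strata.

\begin{fact}\label{fact:morse}
Let $Y$ be a closed union of strata, and suppose that $\psi$ has finitely many critical points. For a critical point $p\in Y$, set
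\[
 H_p:=\varinjlim_{U\ni p}H^*\bigl(Y\cap U,\ Y\cap U\cap\{\psi<\psi(p)\};\R\bigr).
\]
If these spaces are finite-dimensional, then $\chi(Y)=\sum_p\chi(H_p)$.
\end{fact}

\begin{lemma}\label{lem:psi}
There is a smooth function $\psi$ on $M$ with finitely many critical points, near each of which
\[
 \psi=\psi(p)+Q_p(s)+|y|^2
\]
in coordinates as in Lemma~\ref{lem:local}, with $Q_p$ a nondegenerate quadratic form. Each stratum $S$ satisfies $\sum_{p\in S}\sgn\det Q_p=\chi_c(S)$, the sum being over the critical points.
\end{lemma}
\begin{proof}
Let $M_d$ be the union of the strata of dimension at most $d$. Suppose that the critical points of $\psi$ in $M_{d-1}$ are finite in number and have the required form. They are isolated by Lemma~\ref{lem:local}(1). So some neighborhood of $M_{d-1}$ contains no other critical point.

Without changing $\psi$ near $M_{d-1}$, we perturb it so that it is a Morse function on each $d$-dimensional stratum $S$. It then has finitely many critical points on $S$. At each of them, choose coordinates with $\psi|_S=\psi(p)+Q_p(s)$. Using a bump function with small support, replace $\psi$ near $p$ by $\psi(p)+Q_p(s)+|y|^2$. This does not change $\psi|_{M_d}$. Induction on $d$ gives $\psi$.

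Let $Y$ be a closed union of strata containing a critical point $p\in S$. By Lemma~\ref{lem:local}(1) and the isotopy lemma, $(Y\cap U)\setminus S$ is a trivial bundle over the space of $(s,|y|)$. Shrinking $|y|$ while keeping $s$ fixed, we retract the pair in Fact~\ref{fact:morse} onto $(S\cap U,\,S\cap U\cap\{Q_p<0\})$. Hence $\chi(H_p)=\sgn\det Q_p$. Now apply Fact~\ref{fact:morse} to $\overline S$ and to $\overline S\setminus S$, and subtract.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Near a critical point $p$ of $\psi$, set $v:=\sum(\partial Q_p/\partial s_i)e_i+w$. Then $v\psi>0$ off $p$. By $(*)$ and a partition of unity, these germs extend to a stratified field $v$ on $M$ with $v\psi>0$ at all non-critical points. The zeros of $\varphi(v)$ are thus the critical points of $\psi$. Lemmas~\ref{lem:local} and \ref{lem:psi} give
\begin{equation}\label{eq:Y}
 \sum_{p\in Y}\ind_p\varphi(v)=\int_Y\delta\,d\chi
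\end{equation}
for every union $Y$ of strata. For $Y=M$, the left-hand side is the Euler number of $E$.
\end{proof}

Note that $v$ depends only on the stratification, and not on $\varphi$. The next lemma will allow us to treat the blocks separately.

\begin{lemma}\label{lem:J}
Let $E$ be an oriented Euclidean bundle of rank $n$ on a compact oriented $n$-manifold $N$ with boundary. For a nowhere vanishing section $\sigma$ along $\partial N$, let $e(\sigma)$ be the sum of the indices of an extension of $\sigma$ to $N$. If $A$ is a self-adjoint automorphism of $E|_{\partial N}$ with $\det A>0$, then $e(A\sigma)=e(\sigma)$.
\end{lemma}
\begin{proof}
The automorphisms $A|A|^{-t}$ $(0\le t\le 1)$ join $A$ to an automorphism $J$ with $J^2=1$ and $\det J>0$. So $e(A\sigma)=e(J\sigma)$.

A difference $e(\sigma)-e(\sigma')$ is the algebraic number of zeros of a generic homotopy between $\sigma$ and $\sigma'$ along $\partial N$. It does not change when $J$ is applied to both sections. Taking $\sigma'=J\sigma$, we get $e(\sigma)-e(J\sigma)=e(J\sigma)-e(\sigma)$.
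\end{proof}

\section{Duality of wave fronts}\label{sec:dual}
We use the standard properties of subanalytic sets: stratification, triangulation, curve selection and Hardt's triviality theorem (see \cite{DM}). We also use the Fubini theorem for $\int d\chi$ (see \cite{V,Scha}).

Under a finite covering of $M$, the preimage of a block is a union of blocks, and all integrals are multiplied by the number of sheets. So, in proving Theorems~\ref{thm:B} and \ref{thm:C}, we may assume that $M$ is oriented and that $F$ and $G$ are globally defined.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The differentials $dF$ and $dG$ are homomorphisms $TM\to\E$. Take a subanalytic Whitney stratification, compatible with $X$, such that $F$ and $G$ have constant rank on each stratum. Since the fibers are finite, $dF$ and $dG$ are injective on every $T_x$. We first show that the function $\delta$ of $dF$ is $\deg_pf$.

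Set $\Phi:=\Pi_p\circ F$. For $x$ near $p$, the map $\Pi_p:\E_x\to\E_p$ is an orientation preserving isomorphism. So $\Phi$ is an immersion on each stratum near $p$. By curve selection, $p$ is an isolated zero of $\Phi$.

Take an analytic chart $x$ centered at $p$, and set $\rho_1:=|x|^2$ and $\rho_2:=|\Phi|^2$. Consider the subanalytic set of points $x\ne p$ at which some convex combination of $d\rho_1$ and $d\rho_2$ vanishes on $T_x$. If it accumulated at $p$, it would contain an analytic arc issuing from $p$ and lying in one stratum. Both $\rho_i$ have positive derivatives along such an arc near $p$, which is a contradiction.

Thus $(*)$ gives a radial field $r$ with $d\Phi(r)\cdot\Phi>0$ off $p$. Therefore
\[
 \delta(p)=\ind_p dF(r)=\ind_p d\Phi(r)=\deg_pf .
\]
The same argument applies to $g$.

Let $v$ be the field in \eqref{eq:Y}. Choose a compact neighborhood $N$ of $X$ with smooth boundary, such that $h>0$ and $v\ne0$ on $N\setminus X$. Along $\partial N$, set $A:=dG\circ(dF)^{-1}$. It is self-adjoint because $(h_{ij})$ is symmetric. Moreover $\det A>0$, because $h=\det A\cdot\det(F_{x^i}\cdot F_{x^j})$. By \eqref{eq:Y} and Lemma~\ref{lem:J},
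\[
 \int_X\deg_pf\,d\chi=e\bigl(dF(v)\bigr)=e\bigl(dG(v)\bigr)=\int_X\deg_pg\,d\chi.\qedhere
\]
\end{proof}

To remove the finiteness assumption for immersions, we use a second identity. Embed the analytic manifold $M$ analytically in a Euclidean space. For a subanalytic set $Y\subset M$ and any $p\in M$, let $\Lk_pY$ be the intersection of $Y$ with a small sphere around $p$. The number $\chi_c(\Lk_pY)$ depends only on the germ of $Y$ at $p$, and
\begin{equation}\label{eq:link}
 \int_M\chi_c(\Lk_pY)\,d\chi(p)=0 .
\end{equation}
Indeed, by additivity and triangulation, it suffices to check \eqref{eq:link} for a closed $d$-simplex. The integrand is then $1-(-1)^d$ on the interior and $1$ on the boundary, and the two contributions cancel.

For a subanalytic $C^2$-immersion $f$ and an open subanalytic set $\Omega\subset M$, we define
\begin{equation}\label{eq:b}
 b_\Omega(p):=\int_{P^*}\chi_c\Bigl(\Lk_p\bigl(\Omega\cap f^{-1}(\xi)\bigr)\Bigr)\,d\chi(\xi).
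\end{equation}
By Hardt's theorem, the integrand is a constructible function of $(p,\xi)$.

\begin{proposition}\label{prop:radon}
In this situation,
\[
 \int_\Omega\chi(L_p)\,d\chi=-\int_{\partial\Omega}b_\Omega\,d\chi .
\]
In particular, $\int_M\chi(L_p)\,d\chi=0$.
\end{proposition}
\begin{proof}
By \eqref{eq:link} and the Fubini theorem, $\int_Mb_\Omega\,d\chi=0$. Clearly $b_\Omega$ vanishes off $\overline\Omega$.

Let $p\in\Omega$. Only hyperplanes through $f(p)$ contribute to \eqref{eq:b}. Those other than $g(p)$ are transversal to $f$ at $p$, so they all have the link $S^{n-2}$. They form a projective $n$-space with one point removed, for which $\chi_c=0$. Hence $b_\Omega(p)=\chi(L_p)$.
\end{proof}

Suppose that $(h_{ij})$ is nondegenerate at $p$, with $q$ negative eigenvalues. Rescaling $u_p$ on small spheres shows that $L_p\cong S^{q-1}\times S^{n-q-1}$. Thus
\begin{equation}\label{eq:nondeg}
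 \chi(L_p)=4\quad(h(p)<0),\qquad \chi(L_p)=0\quad(h(p)>0).
\end{equation}
In particular, both forms of Theorem~\ref{thm:C} are equivalent to
\begin{equation}\label{eq:goal}
 \int_X\chi(L_p)\,d\chi=0 .
\end{equation}

We now specify the generic immersions. Let $\J$ be the space of $k$-jets of functions on $(\R^n,0)$ with vanishing $1$-jet. Fix $k$ so large that the set $W$ of jets with Milnor number at least $k$ has codimension greater than $n$ (see \cite{W}). Germs whose jets lie outside $W$ are $k$-determined. So $\iota$ is a semialgebraic function on $\J\setminus W$, invariant under the contact group. We fix an invariant semialgebraic Whitney stratification of $\J$ compatible with $W$, with the values of $\iota$, and with the sign of the Hessian. The canonical stratification of these sets has this property (see \cite[Chapter I]{GWPL}).

\begin{definition}\label{def:generic}
Write an immersion $f$ locally as a graph $z=u(x)$ in an affine chart. We call $f$ {\it generic\/} if the map to $\J$ which sends $a$ to the $k$-jet of
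\[
 x\longmapsto u(a+x)-u(a)-du_a(x)
\]
is everywhere transversal to this stratification.
\end{definition}

By invariance, the condition is independent of the charts. By Thom's transversality theorem, it is open and dense. Versality means transversality of this map to the contact orbits (see \cite{AGV}), so versal immersions are generic.

For a generic immersion, each $u_p$ has finite Milnor number. Points near $p$ with the same tangent hyperplane are critical points of $u_p$. Hence $g$ has finite fibers.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
{\it Step 1: $f$ is analytic and $g$ has finite fibers.}
Orient $\E$ by $dF$, so that $\deg_pf=1$. After a rotation, $F$ and $G$ are near $p$ positive multiples of
\[
 (1,\,x,\,u(x))\qquad\text{and}\qquad(x\cdot\nabla u-u,\,-\nabla u,\,1),
\]
where $u(0)=0$ and $\nabla u(0)=0$. As $n$ is even, $\deg_pg$ is the index of $\nabla u$ at $0$.

By Khimshiashvili's formula \cite{Kh}, in even dimensions each real Milnor fiber of an isolated critical point has Euler number $1-\ind_0\nabla u$. This fiber is a compact odd-dimensional manifold with boundary $L_p$, so its Euler number is also $\chi(L_p)/2$. Thus $\deg_pg=\iota(p)$, and Theorem~\ref{thm:B} gives the assertion.

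{\it Step 2: $f$ is an arbitrary analytic immersion.}
There are finitely many blocks. Take an analytic function $\rho$ on $M$ with $\rho>3$ on $X$ and $\rho<0$ on the other blocks. Then $h>0$ on the compact set $B:=\{0\le\rho\le3\}$. Let $\beta$ be a piecewise polynomial $C^2$-function with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$.

Analytic maps are dense among $C^\infty$-maps. So there is a generic analytic immersion $f_1=[F_1]$ with $F_1$ as close to $F$ as we wish. Set
\[
 f_2:=\bigl[F+\beta(\rho)(F_1-F)\bigr].
\]
If $F_1$ is sufficiently $C^2$-close to $F$, then $f_2$ is a subanalytic $C^2$-immersion, and both $f_1$ and $f_2$ have positive Hessian on $B$.

Let $\ell,\ell_1,\ell_2$ be the functions $\chi(L_p)$ of $f,f_1,f_2$. By \eqref{eq:nondeg}, all three vanish on $B$. Moreover, $\ell_2=\ell$ on $\{\rho<0\}$, and $\ell_2=\ell_1$ on $\{\rho>3\}$. Proposition~\ref{prop:radon} gives $\int_M\ell\,d\chi=\int_M\ell_2\,d\chi=0$. Hence
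\[
 \int_X\ell\,d\chi=\int_{\{\rho>3\}}\ell\,d\chi=\int_{\{\rho>3\}}\ell_1\,d\chi .
\]
No block of $f_1$ meets $B$. So the last integral is a sum of integrals over blocks of $f_1$, and these vanish by Step 1. This proves \eqref{eq:goal}.

{\it Step 3: $f$ is a generic $C^\infty$-immersion.}
Give $M$ an analytic structure. By openness, $f$ is joined to a nearby analytic immersion $f_1$ by a smooth path of generic immersions. The stratification of $\J$ pulls back to a Whitney stratification of $M\times[0,1]$, and the projection to $[0,1]$ is a submersion on each stratum. The isotopy lemma gives a homeomorphism of $M$ carrying the functions $\iota$ and $\sgn h$ of $f$ to those of $f_1$. So the integrals for $f$ are defined and equal those for $f_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
In the first case, $X\cap I$ is a closed manifold of odd dimension, so $\chi(X\cap I)=0$. The manifolds $A^\pm_{2j+1}$ have even dimension $n-2j$. The assertion now follows from \eqref{eq:main}.

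Let $n=4$ and let $f$ be versal. By Arnold's classification (see \cite{AGV}), this is an open dense condition, and the only further types are $D_4^\pm$ and $D_5$. They make up the corank two locus, which is a union of circles. Near such a circle, $I$ is locally the product of a line and a quadratic cone in $\R^3$. Resolving the cone replaces each circle by a circle bundle over it, and turns $X\cap I$ into a closed $3$-manifold. So again $\chi(X\cap I)=0$.

It remains to show that $\int\iota\,d\chi$ vanishes over each circle. Along it, the determinant of the nondegenerate quadratic part has a constant sign $\epsilon$. The remaining part of $u_p$ is
\[
 x^2y-y^3,\qquad x^2y+y^3\qquad\text{or}\qquad x^2y\pm y^4,
\]
and $\iota$ equals $-2\epsilon$, $0$ or $-\epsilon$, respectively. If the circle has no $D_5$-point, then $\iota$ is constant on it and the integral vanishes. Otherwise, by versality, each $D_5$-point separates an arc of the first kind from an arc of the second kind. So there are $m$ open arcs of the first kind and $2m$ points of type $D_5$, for some $m$. The integral is $(-m)(-2\epsilon)+2m(-\epsilon)=0$.
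\end{proof}

\begin{example}[Minimal surfaces]
Let $M$ be a closed connected oriented minimal surface in $S^3$ which is not totally geodesic. Then $X=M$, and $I$ consists of the zeros $p_1,\dots,p_N$ of the Hopf differential. If $p_i$ has order $m_i$, then $L_{p_i}$ consists of $2m_i+4$ points. So \eqref{eq:main} reads $2(\chi(M)-N)=-\sum(m_i+2)$. This is the classical count $\sum m_i=-2\chi(M)$. All these inflection points have corank two.
\end{example}

\section{Components of the negative domain}\label{sec:comp}
Assertion (1) of Theorem~\ref{thm:E} follows from Proposition~\ref{prop:radon} and \eqref{eq:nondeg}. For (2), we construct two components which are open balls and compare their boundaries.

Let $K(x,\tau)$ be a polynomial on $\R^m\times\R^{n-m}$, and $Q(\tau)$ a nondegenerate quadratic form. For a large constant $C$, set $\Psi:=K-CQ$ and $t:=-\Psi_\tau$. Then $(x,\tau)\mapsto(x,t)$ is an embedding of the closed ball of radius $3$. On its image, we define
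\[
 u(x,t):=\Psi+\tau\cdot t,\qquad\text{so that}\qquad du=K_x\,dx+\tau\,dt .
\]

Consider the graph of $u$ at the point $p=(x_0,\tau_0)$. For fixed $x$, the function $u-\tau_0\cdot t$ of $t$ is critical where $\tau=\tau_0$. Its Hessian there has the signature of $Q$, and its critical value is $K(x,\tau_0)$ plus a constant. By the Morse lemma with parameters, $p$ has the type of
\begin{equation}\label{eq:type}
 \bigl(K(\cdot,\tau_0)\text{ minus its affine part at }x_0\bigr)+Q .
\end{equation}
In the local algebra of this germ, $t$ equals $-K_\tau(x,\tau_0)$ plus a constant. So the graph is versal at $p$ if $1$, the $x_i$ and the $K_{\tau_j}$ span that algebra.

Fix an odd integer $q$ with $3\le q\le n-1$. The {\it index\/} of a quadratic form is its number of negative eigenvalues. Up to the sign of $(h_{ij})$, every signature possible on $M_-$ has such an index $q$. Let $Q_0(x_2,\dots,x_n)$ be nondegenerate of index $q-1$. We write $\mathrm{a}_2$ and $\mathrm{a}_3$ for the types of $x_1^3+Q_0$ and $x_1^4+Q_0$, and set $\lambda:=1-|\tau|^2$.

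\begin{example}\label{ex:1}
Let $m=1$, let $Q$ have index $q-1$, and set
\[
 K:=\frac{x^4}{12}-\frac{\lambda x^2}{2}.
\]
Then $K_{xx}=x^2-\lambda$. So the ball $\Omega:=\{x^2+|\tau|^2<1\}$ is a component of $M_-$ of index $q$. Its boundary consists of two open $(n-1)$-cells of type $\mathrm{a}_2$ and the equator $S^{n-2}=\{x=0,\ |\tau|=1\}$, which has type $\mathrm{a}_3$. Since $K_\tau=x^2\tau$, the graph is versal along $\partial\Omega$.
\end{example}

\begin{example}\label{ex:2}
Let $m=2$, let $Q$ have index $q-2$, and write $x$ as a complex number $\zeta$. Set
\[
 K:=\frac{\re\zeta^3}{6}-\frac{\lambda|\zeta|^2}{2}.
\]
The Hessian form of $K$ in $\zeta$ is $\eta\mapsto\re(\zeta\eta^2)-\lambda|\eta|^2$, with eigenvalues $-\lambda\pm|\zeta|$. So the convex set $\Omega:=\{|\zeta|+|\tau|^2<1\}$ is a component of $M_-$ of index $q$.

At a boundary point $\zeta=\lambda e^{i\theta}$ with $\lambda>0$, the kernel is spanned by $e^{-i\theta/2}$. The third derivative of $K$ in this direction is $\cos(3\theta/2)$. So the type is $\mathrm{a}_2$ unless $\theta=\pi/3$, $\pi$ or $5\pi/3$. These three cases are permuted by a symmetry of $K$.

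For $\theta=\pi$, put $\zeta=-\lambda+y_1+iy_2$. Modulo affine terms,
\[
 K=-\lambda y_1^2-\frac{y_1y_2^2}{2}+\frac{y_1^3}{6}
  =-\lambda\Bigl(y_1+\frac{y_2^2}{4\lambda}\Bigr)^2+\frac{y_2^4}{16\lambda}+\frac{y_1^3}{6}.
\]
This germ is equivalent to $y_2^4-y_1^2$, so the type is $\mathrm{a}_3$. Its local algebra is spanned by $1,y_2,y_1$.

At the remaining boundary points, $\zeta=0$ and $|\tau|=1$. The type is that of $\re\zeta^3+Q$. Its local algebra is spanned by the affine functions of $\zeta$ and by $|\zeta|^2$, while $K_\tau=|\zeta|^2\tau$.

Thus the graph is versal along $\partial\Omega$. This boundary consists of three open $(n-1)$-cells of type $\mathrm{a}_2$, three open $(n-2)$-cells of type $\mathrm{a}_3$, and a sphere $S^{n-3}$ of constant type $D_4^-$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:E}(2)]
In each example, the part of the graph over the closed ball of radius $2$ is an embedded disc, so it lies on an embedded sphere in $\R^{n+1}$. The sphere is generic near $\overline\Omega$. A small perturbation away from $\overline\Omega$ makes it generic everywhere.

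Suppose that $c$ exists. In both examples $\chi(\Omega)=1$, and $\Omega$ has index $q$. Since $n$ is even, $\chi(S^{n-2})=2$ and $\chi(S^{n-3})=0$. Examples~\ref{ex:1} and \ref{ex:2} therefore give
\[
 1=2\bigl(c(\mathrm{a}_3)-c(\mathrm{a}_2)\bigr)
 \qquad\text{and}\qquad
 1=3\bigl(c(\mathrm{a}_3)-c(\mathrm{a}_2)\bigr),
\]
which is a contradiction.
\end{proof}

This does not conflict with Theorem~\ref{thm:C}. In Example~\ref{ex:2}, the region $\{|\zeta|<-\lambda\}$ has odd index $q-2$ and touches $\Omega$ along $S^{n-3}$, so it belongs to the same block.

\end{document}
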